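\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}

\title{Weakly Special Subvarieties of Bounded Degree\\ from Flat Sections}
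\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\V$ be a polarizable integral variation of Hodge structure on a smooth quasi-projective variety $S$. Urbanik proved that the weakly special subvarieties of $S$ of degree at most $d$ form a constructible subset of the Hilbert scheme, and that this subset can be computed from the Hodge filtration and the connection. We give a short proof. We attach to $\V$ a single flat bundle $\cE$ with a subbundle $\cF$, and show that a subvariety is weakly special exactly when it agrees, near one of its points, with the locus where a local flat section of $\cE$ lies in $\cF$. This condition can be tested in families using Jacobian minors. The proof needs no Ax-Schanuel theorem, o-minimality, jet spaces or classification of semisimple groups.
\end{abstract}

\tableofcontents

\section{Introduction}

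The cohomology of a smooth projective family $f : X \to S$ carries two structures of a different nature. The local system of integral classes is transcendental, while the de Rham bundle, with its Hodge filtration and Gauss-Manin connection, can be written down using finitely many polynomials. The special subvarieties of $S$, along which the fibres acquire additional Hodge tensors, are defined using the first structure, and one would like to know how much about them can be computed from the second. The question has a good answer for a larger class of subvarieties, defined by monodromy.

Throughout, $S$ is a smooth connected quasi-projective complex variety and $\V$ is a polarizable integral variation of Hodge structure on $S$, not necessarily of geometric origin. Subvarieties are closed and reduced unless we say otherwise, and irreducible means irreducible over $\C$.

\begin{defn}
Let $Z \subset S$ be an irreducible subvariety. Pull $\V$ back to the normalization of $Z$, and take the Zariski closure of the monodromy group. Its identity component is the \emph{algebraic monodromy group} $\bH_Z$.
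\end{defn}

\begin{defn}
An irreducible subvariety $Z \subset S$ is \emph{weakly special} if there is no irreducible subvariety $Y \supsetneq Z$ of $S$ with $\bH_Y = \bH_Z$.
\end{defn}

Fix a projective compactification $S \subset \overline{S}$ and an ample line bundle $\mathcal{L}$ on $\overline{S}$, and let $\deg Z$ be the $\mathcal{L}$-degree of the closure $\overline{Z}$. We write $\Var_d \subset \Hilb(\overline{S})$ for the set of points $[\overline{Z}]$ with $Z \subset S$ irreducible and $\deg Z \leq d$, and $\cW_d \subset \Var_d$ for the subset where $Z$ is weakly special. We also write $(\cH, F^{\bullet}, \nabla)$ for the filtered algebraic vector bundle with flat connection attached to $\V$. Our purpose is to give a simple proof of the following two results of Urbanik \cite[Thms.~1.6 and 1.7]{Urb}.

\begin{thm}
\label{mainthm}
There is a terminating algorithm which, given $S \subset \overline{S}$, the bundle $\mathcal{L}$, the data $(\cH, F^{\bullet}, \nabla)$ and a positive integer $d$, computes $\cW_d$ as a constructible subset of $\Hilb(\overline{S})$.
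\end{thm}

\begin{thm}
\label{mainthm2}
The set $\cW_d$ is constructible. It is defined over any subfield of $\C$ over which the input of Theorem~\ref{mainthm} is defined.
\end{thm}

The input is presented as in \cite{Urb}; see \S\ref{modelsec}. In particular the algorithm sees neither the lattice nor the polarization.

The proof has two steps. In \S\ref{critsec} we construct from $(\cH, F^{\bullet}, \nabla)$, by linear algebra, a flat bundle $\cE$ and a subbundle $\cF$. For a vector $v$ in $\cF$, let $\Lambda(v)$ be the analytic germ in $S$ along which the flat continuation of $v$ stays in $\cF$. We show that $Z$ is weakly special if and only if
\[ \dim \Lambda(v) = \dim (\Lambda(v) \cap Z) = \dim Z \]
for some $v$. No group appears in this condition, and no larger subvariety. In \S\ref{compsec} we compute both dimensions, as $v$ and $Z$ vary, by the Jacobian criterion. Eliminating $v$ then gives $\cW_d$.

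\subsection{Applications}

Theorem~\ref{mainthm2} shows that if $S$ and $(\cH, F^{\bullet}, \nabla)$ are defined over $K \subset \C$, then $\mathrm{Aut}(\C/K)$ permutes the weakly special subvarieties. This is a case of \cite[Prop.~3.1]{KOU}, which is an ingredient of the original proof.

Urbanik also used his construction to prove the following finiteness statements, conjectured for Shimura varieties in \cite[Conj.~10.4]{DR} and \cite[Rem.~3.8]{DJK}. Following \cite{KOU}, call $Z$ \emph{weakly non-factor} if $\bH_Z$ is not a proper normal subgroup of $\bH_Y$ for any irreducible subvariety $Y \supset Z$.

\begin{cor}
\label{fincor}
Let $d$ be a positive integer.
\begin{itemize}
\item[(i)] The groups $\bH_Z$ with $\deg Z \leq d$ fall into finitely many conjugacy classes under the monodromy group of $S$.
\item[(ii)] Only finitely many weakly special subvarieties of degree at most $d$ are weakly non-factor.
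\end{itemize}
\end{cor}

Nothing is lost here by discarding that construction: in \S\ref{appsec} we deduce both statements from the constructibility of $\Var_d$ by a topological argument.

\subsection{Prior Work}

The proof in \cite{Urb} attaches to each subvariety a ``type'', which is a translation class of orbits in a flag variety. It lists the possible types using the classification of semisimple subalgebras of $\mathfrak{gl}_m$, and imposes them through a map from jet spaces to a quotient stack. It calls on the Ax-Schanuel theorem and on the o-minimal Chow theorem, and it decides maximality by running two searches until they meet. We use none of these steps, and no result of \cite{Urb}. From Hodge theory we need three classical theorems, stated in \S\ref{prelimsec}: the theorem of the fixed part, the semisimplicity of monodromy, and the algebraicity of the locus of a Hodge class. Each concerns a single variety, and none says anything about families of subvarieties or about computation.

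The work closest to our method is that of Klingler and Otwinowska \cite{KO}, who studied the loci where a flat complex vector stays in a step of the Hodge filtration. They showed that the Zariski closures of the components of these loci are weakly special, and that the vectors whose locus has at least a given dimension form an algebraic set. The first result is a precursor of one direction of Theorem~\ref{criterion}. Proposition~\ref{leafprop} is an effective version of the second, with parameters, and the idea of cutting a variety down by its horizontal tangent spaces should be credited to them. What we add is that \emph{every} weakly special subvariety comes from a vector in \emph{one} explicit bundle, and that this is enough to prove Theorem~\ref{mainthm}.

Some smaller ideas are also borrowed. The constant part of a variation along a Hodge locus was exploited by Voisin \cite{Voi}. Passing from a subspace to its determinant line is a device of Chevalley, used for local systems by Deligne \cite{Del}. The argument of \S\ref{appsec} adapts a fibration argument from \cite[\S3]{KOU}. Finally, Binyamini and Daw \cite{BD} and Baldi and Urbanik \cite{BU} use leaves of flat connections to compute weakly optimal and atypical loci. That is a different problem, and their solutions rest on Ax-Schanuel theorems.

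\section{Preliminaries on Computation}
\label{modelsec}

\subsection{Elementary Operations}

Let $K \subset \C$ be a subfield in which the field operations and equality are computable. Closed sets are given by equations over $K$, and constructible sets by Boolean combinations of these. We use two standard algorithms.

\begin{itemize}
\item[(E1)] \emph{Quantifier elimination} \cite{Hei}. A set of complex points defined by polynomial equations over $K$, Boolean operations and quantifiers over $\C$ is constructible over $K$, and a description without quantifiers can be computed. We call such definitions \emph{first-order}.
\item[(E2)] \emph{Radicals} \cite{KL}. Generators for the radical of an ideal in a finitely presented $K$-algebra can be computed. Since $K$ has characteristic zero, they also generate the radical over $\C$.
\end{itemize}

\subsection{Representing the Variation}
\label{repsec}

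The pair $(\overline{S}, \mathcal{L})$ is presented by a closed embedding $\overline{S} \subset \mathbb{P}^n$ over $K$ and an integer $a \geq 1$ with $\mathcal{L}^{\otimes a} \simeq \mathcal{O}(1)|_{\overline{S}}$. We are given a finite cover of $S$ by affine open sets over $K$, and a $K$-model of $(\cH, F^{\bullet}, \nabla)$ on each. No gluing data for $\cH$ is needed. Producing such models from a family $f : X \to S$ is a separate problem, treated in \cite[\S2]{Urb}, which we do not revisit.

By inverting minors of presentation matrices we refine the cover so that the tangent bundle and the bundles $\gr^p_F \cH$ are free on each member. Then $\cH$ has a frame adapted to $F^{\bullet}$, and $\nabla$ is given by matrices of regular functions. Such frames and matrices for duals, direct sums, tensor products and exterior powers are obtained by the usual formulas.

\section{The Flat Section Criterion}
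\label{critsec}

\subsection{Statement of the Criterion}

Let $m$ be the rank of $\V$, and consider the polarizable integral variation of weight zero
\[ \T = \bigoplus_{k=0}^{m^2} {\bigwedge}^{k} \End(\V) . \]
Let $\cT$ be its filtered flat bundle, and let $r$ be its rank. With $p$ running over the finitely many integers for which $\gr^p_F \cT \neq 0$, put
\[ \cE = \bigoplus_p \cT^{\oplus r}, \qquad \cF = \bigoplus_p (F^p \cT)^{\oplus r} \subset \cE . \]
Thus a vector in $\cF_z$ is a list of $r$ vectors in $F^p \cT_z$ for each $p$.

\begin{defn}
For $z \in S$ and $v \in \cF_z$, let $\widetilde{v}$ be the local flat section of $\cE$ with value $v$ at $z$. We write $\Lambda(v)$ for the germ at $z$ of the analytic set $\{ s \in S : \widetilde{v}(s) \in \cF_s \}$.
\end{defn}

\begin{thm}
\label{criterion}
An irreducible subvariety $Z \subset S$ of dimension $e$ is weakly special if and only if there are $z \in Z$ and $v \in \cF_z$ such that
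\begin{equation}
\label{criteq}
\dim \Lambda(v) = \dim (\Lambda(v) \cap Z) = e .
\end{equation}
\end{thm}

The idea is as follows. Whether a flat vector stays in $\cF$ along a variety depends only on its orbit under the algebraic monodromy group, so a variety cut out by such a vector cannot be enlarged without enlarging the group. Conversely, the $\bH_Z$-invariants in $\T$ determine $\bH_Z$, and they carry a Hodge structure which is constant along $Z$. The vector $v$ will be a list of generators for its Hodge filtration.

\subsection{Preliminaries on Monodromy}
\label{prelimsec}

Under a dominant morphism of normal connected varieties, the image of the fundamental group has finite index. Hence $\bH_Z$ can be computed on any smooth connected variety dominating $Z$. Given irreducible subvarieties $Z \subset Y$, choose a projective resolution $\rho : \widetilde{Y} \to Y$ and a smooth connected locally closed $Z' \subset \widetilde{Y}$ dominating $Z$. A base point in $Z'$ then gives an inclusion $\bH_Z \subset \bH_Y$. It is an equality exactly when the two groups have the same dimension, so the condition $\bH_Z = \bH_Y$ does not depend on the choices.

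In the next three statements, $\mathbb{W}$ is a polarizable integral variation of Hodge structure on a smooth connected quasi-projective variety $Y$.

\begin{thm}[{Deligne \cite[4.2.9]{Del}; see also \cite[\S5]{And}}]
\label{semisimple}
The algebraic monodromy group of $\mathbb{W}$ is semisimple.
\end{thm}

\begin{thm}[{Schmid \cite[Thm.~7.22]{Sch}}]
\label{fixedpart}
The Hodge components of a global flat section of $\mathbb{W}_{\C}$ are flat.
\end{thm}

After passing to a finite \'etale cover of $Y$, this applies to every vector fixed by the algebraic monodromy group. So these vectors form a Hodge substructure of the fibre, whose Hodge decomposition is preserved by parallel transport.

\begin{thm}[{Cattani-Deligne-Kaplan \cite[Thm.~1.1]{CDK}}]
\label{cdk}
Suppose that $\mathbb{W}$ has weight zero and polarization $Q$, and let $c$ be an integer. The analytic space of pairs $(y, u)$, with $u \in \mathbb{W}_y$ integral of type $(0,0)$ and $Q(u,u) \leq c$, is an algebraic variety, finite over $Y$.
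\end{thm}

\subsection{Two Consequences of Semisimplicity}

Write $\tau(Z)$ for the dimension of the space of $\bH_Z$-invariants in a fibre of $\T_{\Q}$.

\begin{lem}
\label{tensorlem}
If $Z \subset Y$ are irreducible subvarieties of $S$ and $\tau(Y) \geq \tau(Z)$, then $\bH_Y = \bH_Z$.
\end{lem}

\begin{proof}
Let $V$ be the fibre of $\V_{\Q}$ at the base point, and let $\mathfrak{h}_Z \subset \mathfrak{h}_Y \subset \End(V)$ be the Lie algebras. By hypothesis, every vector of $\bigwedge^{\bullet} \End(V)$ fixed by $\bH_Z$ is fixed by $\bH_Y$. A connected semisimple group has no nontrivial characters, so this applies to the line $\det \mathfrak{h}_Z$. Hence $\mathfrak{h}_Z$ is an ideal in $\mathfrak{h}_Y$, and $\mathfrak{h}_Y = \mathfrak{h}_Z \oplus \mathfrak{c}$ for an ideal $\mathfrak{c}$ commuting with $\mathfrak{h}_Z$. The elements of $\mathfrak{c} \subset \bigwedge^1 \End(V)$ are fixed by $\bH_Z$, and so by $\bH_Y$. Thus $\mathfrak{c}$ is central in the semisimple algebra $\mathfrak{h}_Y$, and $\mathfrak{c} = 0$.
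\end{proof}

\begin{lem}
\label{detlem}
Let $Y$ be a smooth connected quasi-projective variety mapping to $S$, let $y_0 \in Y$, and let $N \subset \cT_{y_0}$ be a complex subspace stable under the algebraic monodromy group of $Y$. Identify nearby fibres by parallel transport. Then each $\dim (N \cap F^p_y)$ is constant for $y$ near $y_0$.
\end{lem}

\begin{proof}
Let $k = \dim N$, and let $\omega$ span the line $\det N \subset \bigwedge^k \cT_{y_0}$. By semisimplicity $\omega$ is fixed by the algebraic monodromy group. So by Theorem~\ref{fixedpart}, the largest integer $\ell$ with $\omega \in F^{\ell}_y$ is independent of $y$. Choose $p_0$ with $F^{p_0} \cT = \cT$. Writing $\omega$ as the wedge of a basis of $N$ adapted to $F^{\bullet}_y$ gives
\[ \ell = \sum_p p \, \dim \gr^p_{F_y} N = k p_0 + \sum_{p > p_0} \dim (N \cap F^p_y) . \]
Each term of the last sum is upper semicontinuous in $y$. As the sum is constant, no term can drop near $y_0$.
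\end{proof}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose first that (\ref{criteq}) holds, and let $\Lambda$ be an $e$-dimensional representative of $\Lambda(v)$. Near $z$, the analytic sets $\Lambda$ and $Z$ have a common irreducible component. A general point of it lies on no other component of either set, so there is an analytic open set $\Omega \subset S$ with
\[ \Lambda \cap \Omega = Z \cap \Omega \neq \varnothing . \]

Let $Y \supset Z$ be irreducible with $\bH_Y = \bH_Z$, and choose $\rho : \widetilde{Y} \to Y$ and $Z' \subset \widetilde{Y}$ as in \S\ref{prelimsec}. Since $Z'$ dominates $Z$, it has a point $z'$ with $\rho(z') \in \Omega$. Pull all bundles back to $\widetilde{Y}$, and put $w = \widetilde{v}(z')$. The section $\widetilde{v}$ lies in $\cF$ along a neighbourhood of $z'$ in $Z'$. By analytic continuation, so do all its translates under $\pi_1(Z', z')$. Taking Zariski closures gives
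\[ \bH_Y(\C) \cdot w = \bH_Z(\C) \cdot w \subset \cF_{z'} . \]
So if $w_j \in F^p \cT_{z'}$ is an entry of the list $w$, the span $N$ of $\bH_Y(\C) \cdot w_j$ lies in $F^p_{z'}$. By Lemma~\ref{detlem}, $N \subset F^p_y$ for all $y \in \widetilde{Y}$ near $z'$. Therefore $\rho$ maps a neighbourhood of $z'$ into $\Lambda \cap \Omega \subset Z$. This forces $Y = Z$, so $Z$ is weakly special.

Conversely, suppose that $Z$ is weakly special. Let $U$ be a small ball in the smooth locus $Z^{\sm}$, let $z_0 \in U$, and let $I \subset \T_{z_0}$ be the lattice of $\bH_Z$-invariants. By Theorem~\ref{fixedpart}, $I$ is a Hodge substructure. Regard it as a constant variation on $S$, and form the polarizable weight zero variation
\[ \mathbb{W} = \Hom(I, \T) . \]
The inclusion $I \subset \T_{z_0}$ extends to an integral flat section $\iota$ of $\mathbb{W}$ on a neighbourhood of $U$ in $S$. Being real, $\iota$ has type $(0,0)$ at $s$ exactly when it lies in $F^0$, that is, when
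\begin{equation}
\label{hodgeeq}
\iota(F^p I_{\C}) \subset F^p \cT_s \quad \text{for all } p .
\end{equation}
By Theorem~\ref{fixedpart} again, this holds for all $s \in U$. For each $p$ occurring in $\cE$, choose $r$ vectors spanning $F^p I_{\C}$. Their images under $\iota$ form a flat section $\widetilde{v}$ of $\cE$, and (\ref{hodgeeq}) says precisely that $\widetilde{v}(s) \in \cF_s$.

Let $M$ be the variety given by Theorem~\ref{cdk} for $\mathbb{W}$ and $c = Q(\iota, \iota)$, and define $\sigma : U \to M$ by $\sigma(z) = (z, \iota(z))$. For $z \in U$ and $v = \widetilde{v}(z)$, the germ $\Lambda(v)$ is isomorphic to the germ of $M$ at $\sigma(z)$, and it contains the germ of $Z$. It remains to find $z$ at which $M$ has dimension $e$.

An irreducible component of $M$ that does not contain $\sigma(U)$ meets it in a nowhere dense subset. So we can choose $z \in U$ such that every component $M'$ through $\sigma(z)$ contains $\sigma(U)$. The image $Y \subset S$ of such a component is an irreducible subvariety which contains $Z$ and has the same dimension as $M'$. Over $M'$ the tautological class is a global flat homomorphism $I \to \T$. It is injective at $\sigma(z)$, hence everywhere. Computing $\bH_Y$ on the smooth locus of $M'$, we find that
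\[ \tau(Y) \geq \operatorname{rank} I = \tau(Z) . \]
By Lemma~\ref{tensorlem}, $\bH_Y = \bH_Z$. Since $Z$ is weakly special, $Y = Z$, and so $\dim M' = e$.
\end{proof}

\section{The Computation of $\cW_d$}
\label{compsec}

The rest of the proof uses no Hodge theory.

\subsection{Loci Defined by Leaves}

Let $S_0 \subset S$ be a member of the cover fixed in \S\ref{repsec}, let $E$ be the total space of $\cE|_{S_0}$, and let $B$ be an affine space of parameters. Put $q = \dim S$. Through each point $x = (v, b)$ of $E \times B$ passes a local \emph{leaf} $L_x$, the product of the graph of $\widetilde{v}$ with $\{ b \}$. In a local flat trivialization of $E$, the leaves are the fibres of a holomorphic submersion $\pi$.

The leaves are transcendental, but their tangent spaces are not. Let $\theta_1, \ldots, \theta_q$ be a basis of vector fields on $S_0$, and write $\nabla_{\theta_i} = \theta_i + \Gamma_i$ in a frame of $\cE$ with fibre coordinates $y = (y_j)$. Then the algebraic vector fields
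\[ \xi_i = \theta_i - \sum_j (\Gamma_i y)_j \frac{\partial}{\partial y_j} \qquad (1 \leq i \leq q) \]
give a basis of $T_x L_x$ at every $x$.

\begin{defn}
For a subvariety $A \subset E \times B$ and an integer $0 \leq k \leq q+1$, put
\[ A_{\geq k} = \{ x \in A : \dim_x (A \cap L_x) \geq k \} . \]
\end{defn}

\begin{prop}
\label{leafprop}
If $A$ is defined over $K$, then $A_{\geq k}$ is Zariski closed and defined over $K$, and it can be computed.
\end{prop}

\begin{proof}
Define $A^0 = A$ and
\[ A^{t+1} = \{ x \in A^t : \dim (T_x A^t \cap T_x L_x) \geq k \} , \]
where $T_x A^t$ is the Zariski tangent space of the reduced variety $A^t$. If $g_1, \ldots, g_u$ generate the radical ideal of $A^t$, then $A^{t+1}$ is cut out in $A^t$ by the minors of size $q - k + 1$ of the matrix $(\xi_i g_j)$. (A minor of size zero equals $1$.) So each $A^t$ is closed, and can be computed by (E2). We claim that $A_{\geq k} = A^t$ as soon as $t > \dim (E \times B)$.

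First, $A_{\geq k} \subset A^t$ for all $t$. Indeed, a point of $A_{\geq k}$ lies on an analytic set $G \subset A$ of pure dimension at least $k$ which is contained in a leaf. If $G \subset A^t$, then at every $x \in G$ the space $T_x G$ has dimension at least $k$ and lies in $T_x A^t \cap T_x L_x$. So $G \subset A^{t+1}$.

Next, suppose that an irreducible component $C$ of $A^t$ is contained in $A^{t+1}$. On a dense open subset $C^{\circ} \subset C$, the variety $A^t$ is smooth and $\dim (T_x A^t \cap T_x L_x)$ is constant. This constant is at least $k$, and it is the dimension of the kernel of the differential of $\pi|_{C^{\circ}}$. By the constant rank theorem, $C^{\circ} \subset A_{\geq k}$. The local fibre dimension of $\pi|_A$ is upper semicontinuous, so $C \subset A_{\geq k}$.

It follows that a component of $A^{t+1}$ not contained in $A_{\geq k}$ is a proper subvariety of a component of $A^t$ not contained in $A_{\geq k}$. The largest dimension of such a component therefore drops at every step, which proves the claim.
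\end{proof}

\subsection{Weakly Specials in a Family}

\begin{prop}
\label{famprop}
Let $B$ be an affine space, let $\cZ \subset S \times B$ be a subvariety over $K$ with fibres $Z_b$, and let $0 \leq e \leq q$. One can compute a constructible set $B' \subset B$ over $K$ such that, whenever $Z_b$ is irreducible of dimension $e$, it is weakly special if and only if $b \in B'$.
\end{prop}

\begin{proof}
For each member $S_0$ of the cover, consider the subvarieties of $E \times B$ given by
\[ A = \{ (v, b) : v \in \cF_z \text{ with } z \in S_0 \}, \qquad A' = \{ (v, b) : v \in \cF_z \text{ with } z \in S_0 \cap Z_b \} . \]
At a point $x = (v, b)$ of $A'$, projection to $S$ identifies the germ of $A \cap L_x$ with $\Lambda(v)$, and the germ of $A' \cap L_x$ with $\Lambda(v) \cap Z_b$. So (\ref{criteq}) holds for $v$ and $Z_b$ exactly when $x$ lies in
\[ A'_{\geq e} \setminus A_{\geq e+1} . \]
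This set can be computed by Proposition~\ref{leafprop}, and its image in $B$ by (E1). By Theorem~\ref{criterion}, the union of these images over the cover is the required set $B'$.
\end{proof}

\subsection{Coordinates on the Hilbert Scheme}

It remains to write down the family of all subvarieties of degree at most $d$. Let $R_t$ be the space of forms of degree $t$ on $\mathbb{P}^n$, and for a subscheme $Y \subset \mathbb{P}^n$ let $R_t(Y)$ be the subspace of forms vanishing on it. We use three standard facts.

\begin{itemize}
\item[(H1)] A subvariety of $\mathbb{P}^n$ whose components have total degree at most $D$ is the zero set of forms of degree $D$. Conversely, the components of the zero set of any collection of forms of degree $D$ have total degree at most $D^n$. (The first statement follows by taking cones over the components, and the second is B\'ezout's inequality; see \cite{Hei}.)
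\item[(H2)] The ideal of an irreducible subvariety $Y \subset \mathbb{P}^n$ of dimension $e \geq 1$ and degree $\delta$ has regularity at most $(\delta(\delta+1)/2)^{2^{e-1}}$ \cite[Thm.~0.2]{Hoa}. So for any irreducible $Y$ of degree $\delta$, the Hilbert polynomial takes the value $\dim R_t - \dim R_t(Y)$ at every $t \geq \delta^{2^n}$.
\item[(H3)] From a Hilbert polynomial $P$ one can compute an integer $t$, its Gotzmann number, such that $[Y] \mapsto R_t(Y)$ is a closed embedding of $\Hilb^P(\mathbb{P}^n)$ in the Grassmannian of subspaces of $R_t$ of codimension $P(t)$. Moreover $Y$ is the zero scheme of $R_t(Y)$ \cite{Got}.
\end{itemize}

\begin{lem}
\label{hilblem}
Only finitely many Hilbert polynomials $P$ occur in $\Var_d$, and they can be computed. For each of them, $\Var_d \cap \Hilb^P(\overline{S})$ is a computable constructible subset of the Grassmannian in \textup{(H3)}.
\end{lem}

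\begin{proof}
Put $D = a^n d$ and $\Delta = D^n$. Consider the reduced zero sets $Y \subset \mathbb{P}^n$ of tuples of $\dim R_D$ forms of degree $D$, with the coefficients as parameters. By (H1), every point of $\Var_d$ occurs among them. Membership of a form in $R_t(Y)$ is a first-order condition, and so are the conditions $Y \subset \overline{S}$ and $Y \cap S \neq \varnothing$.

Irreducibility is also first-order. By (H1), every union of components of $Y$ is the zero set of forms of degree $\Delta$. So a nonempty $Y$ is irreducible if and only if, for all $g, h \in R_{\Delta}$ with $gh$ vanishing on $Y$, one of $g$ and $h$ vanishes on $Y$.

Put $\mu = \Delta^{2^n}$. By (H2), the Hilbert polynomial of an irreducible $Y$ is determined by the integers $\dim R_t(Y)$ for $\mu \leq t \leq \mu + n$. Each has finitely many possible values, and prescribing a value is a first-order condition. So by (E1) we can list the polynomials $P$ of the irreducible $Y \subset \overline{S}$ that meet $S$, and compute the set of parameters giving each. We keep those $P$ whose degree $e$ and leading coefficient $\delta/e!$ satisfy $\delta \leq a^e d$. Finally, the condition that a subspace of $R_t$ equal $R_t(Y)$ for some parameter in this set is first-order, and we apply (E1) once more.
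\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{mainthm2}]
Compute the polynomials $P$ of Lemma~\ref{hilblem}. For each $P$, cover the Grassmannian by its standard affine charts $B$. On a chart, the tautological subspace of $R_t$ has an explicit basis, whose common zeros define a subvariety $\cZ \subset S \times B$. By (H3), the fibre of $\cZ$ over a point $[\overline{Z}] \in \Var_d \cap B$ is $Z$, which is irreducible of dimension $e = \deg P$. Proposition~\ref{famprop} now computes a constructible set $B'$ with
\[ \cW_d \cap B = \Var_d \cap B' . \]
There are finitely many polynomials and finitely many charts, so this proves Theorem~\ref{mainthm}.

The computability of $K$ was needed only to carry out these constructions. Over an arbitrary field of definition $K \subset \C$, the same formulas show that $\cW_d$ is constructible over $K$. This proves Theorem~\ref{mainthm2}.
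\end{proof}

\section{Applications}
\label{appsec}

We use the fact that a morphism of complex varieties is a topological fibre bundle over a dense Zariski open subset of its target \cite[Cor.~5.1]{Ver}.

\begin{proof}[Proof of Corollary~\ref{fincor}]
By Lemma~\ref{hilblem} and Noetherian induction, $\Var_d$ is a finite union of smooth connected locally closed sets $B$ over each of which the smooth loci $Z_b^{\sm}$ form a topological fibre bundle $\cZ^{\circ} \to B$. As $b$ varies in one such $B$, the images of $\pi_1(Z_b^{\sm})$ in $\pi_1(S)$ are conjugate. This proves (i).

The variety $\cZ^{\circ}$ is smooth and connected, and by the homotopy exact sequence the image of $\pi_1(Z_b^{\sm})$ in $\pi_1(\cZ^{\circ})$ is normal. So $\bH_{Z_b}$ is normal in $\bH_Y$, where $Y$ is the closure of the image of $\cZ^{\circ}$ in $S$. If $\dim B > 0$ then $Y \supsetneq Z_b$, and if moreover $Z_b$ is weakly special then $\bH_{Z_b} \neq \bH_Y$. Hence a weakly special, weakly non-factor $Z_b$ can occur only when $B$ is a point. This proves (ii).
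\end{proof}

\end{document}
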